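\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rem}{\mathcal{R}_\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{STEP~#1.}}

\begin{document}

\title[Optimal corrector estimates]{Optimal Corrector Estimates for the $p_{\epsilon}(x)$-Laplacian with Measurable Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{p-Laplacian, variable exponent, homogenization, correctors, convergence rate}
\subjclass[2020]{Primary 35B27; Secondary 35J92, 74Q05}

\begin{abstract}
We estimate the error of the corrector approximation in periodic power-law composites whose coefficient and exponent are merely measurable, with $1<p_1\le p(y)\le p_2<\infty$. In a convex domain, and for bounded loads of bounded variation, the error measured in energy is $O(\e)$ whenever $1/p_1-1/p_2\le1/2$. This range contains all $2\le p_1\le p_2$ and all constant exponents. The rate is optimal and the constant is independent of the microgeometry. For the remaining exponents we obtain an explicit rate $\e^\alpha$ with $\alpha>1/2$.
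\end{abstract}

\maketitle

\section{Introduction}

This article concerns the accuracy of correctors for periodic composites of power-law materials. The constitutive law is
\begin{equation}\label{A}
A(y,\xi)=\sigma(y)|\xi|^{p(y)-2}\xi,
\end{equation}
where $\sigma$ and $p$ are measurable and periodic with cell $Y=(0,1)^n$, and
\begin{equation}\label{bounds}
0<\sigma_1\le\sigma(y)\le\sigma_2,\qquad 1<p_1\le p(y)\le p_2<\infty .
\end{equation}
The field in a body $\Omega$ under a load $f$ is the gradient of the solution of
\begin{equation}\label{Dir}
-\dv A(x/\e,\nabla u_\e)=f\ \text{ in }\Omega,\qquad u_\e=0\ \text{ on }\partial\Omega .
\end{equation}
As $\e\to0$, the functions $u_\e$ converge weakly to the solution $u$ of a homogenized problem \cite{JKO,ZP11}. A corrector theorem recovers the oscillations of $\nabla u_\e$ from $\nabla u$ and the solutions of the cell problem.

For a constant exponent such a theorem is due to Dal Maso and Defranceschi \cite{DD}. Jimenez and Lipton \cite{JL} treated two phases with $2\le p_1\le p_2$, arranged in layers or as smooth inclusions of the phase with the lower exponent. Jimenez \cite{J} considered the same geometries with $p_1\le2$. These results give no rate, and they rely on the integrability $\nabla u\in L^{p_2}$, which is the reason for their geometric restrictions. For general measurable exponents a qualitative theory is available, including two-scale convergence \cite{ZP19} and $\Gamma$-convergence under very weak growth conditions \cite{RS}.

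The quantitative results known to us concern a constant exponent $p$. In the linear case the squared error in $H^1$ is $O(\e)$; see \cite{Sh,ZP16}. Optimal rates are known for uniformly elliptic nonlinear operators \cite{FN}, and for nondegenerate operators of $p$-growth in a range of $p\ge2$ \cite{CG}. For the $p$-Laplacian itself, Wang, Xu and Zhao \cite{WXZ} obtained small algebraic rates. They assume Lipschitz coefficients, and they assume that the homogenized operator has the same strong monotonicity as the $p$-Laplacian. The latter is not known in general. Koch and Sch\"affner \cite{KS} discuss this difficulty and prove large-scale regularity without the assumption.

Here we prove a corrector theorem with a rate for every medium satisfying \eqref{bounds}; see Theorem~\ref{main}. When $1/p_1-1/p_2\le1/2$ the rate is $O(\e)$, as in the linear case, and Theorem~\ref{sharp} shows that it cannot be improved. To our knowledge this is the first rate for an oscillating exponent. The optimal rate appears to be new even for a constant exponent $p\ne2$.

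The proof has three ingredients. First, the cell solutions are bounded, and this gives a Poincar\'e inequality weighted by the corrector. It takes the place of the Sobolev embedding, which is useless when $p_2/p_1$ is large. Second, a fixed root of the homogenized Lagrangian is convex. This weak ellipticity is enough to bound $\nabla u$. Third, the correctors are averaged over the length $\sqrt{\e\,\dist(x,\partial\Omega)}$, so they never have to be differentiated with respect to the macroscopic field.

Section~2 states the results. Section~3 collects properties of the cell problem and the homogenized operator, and Section~4 establishes the regularity of $u$. Section~5 contains the weighted inequality and the averaging estimates. The main results are proved in Section~6.

\section{Statement of the Problem and Main Results}

\subsection{Notation}

Throughout, $n\ge2$, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $0<\e\le1$, and \eqref{bounds} holds. A prime on an exponent denotes its H\"older conjugate. We put
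\[
s=\min\{p_1,2\},\qquad t=\max\{p_2,2\},\qquad F(y,\xi)=\frac{\sigma(y)}{p(y)}|\xi|^{p(y)} .
\]
Errors are measured by the quantity
\[
D(y;\xi_1,\xi_2)=(|\xi_1|+|\xi_2|)^{p(y)-2}|\xi_1-\xi_2|^2,\qquad D(y;0,0)=0,
\]
which is comparable to the excess energy; see \eqref{equiv}. Where $p(y)\ge2$ it dominates $|\xi_1-\xi_2|^{p(y)}$. We usually suppress the argument $y$. In an integral with respect to $x$ it is understood that $y=x/\e$.

We write $a\simeq b$ if $a/b$ is bounded above and below in terms of $n$ and the constants in \eqref{bounds}. No constant $C$ or $c>0$ depends on $\e$.

\subsection{Dirichlet Boundary Value Problem}

Let $X_\e$ be the space of $w\in W_0^{1,p_1}(\Omega)$ with $\int_\Omega|\nabla w|^p\,dx<\infty$. For $f\in W^{-1,p_1'}(\Omega)$, the solution $u_\e$ of \eqref{Dir} is the minimizer over $X_\e$ of
\[
E_\e(w)=\int_\Omega F(x/\e,\nabla w)\,dx-\langle f,w\rangle .
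\]
It satisfies \eqref{Dir} weakly, with test functions in $X_\e$. We do not assume that smooth functions are dense in $X_\e$, so the Lavrentiev phenomenon is allowed.

For $\xi\in\R^n$, let $v_\xi=v(\cdot,\xi)$ be the minimizer with mean zero in
\[
\hat F(\xi)=\min_{v\in W^{1,p_1}_{per}(Y)}\int_YF(y,\xi+\nabla v)\,dy .
\]
The corrector, its flux and the homogenized operator are
\[
P_\xi=P(\cdot,\xi)=\xi+\nabla v_\xi,\qquad J_\xi=J(\cdot,\xi)=A(\cdot,P_\xi),\qquad b(\xi)=\int_YJ_\xi\,dy .
\]
The homogenized solution $u$ is the minimizer over $W_0^{1,p_1}(\Omega)$ of
\[
E_0(w)=\int_\Omega\hat F(\nabla w)\,dx-\langle f,w\rangle .
\]
The following known result is used only for Theorem~\ref{qual}.

\begin{theorem}[Homogenization Theorem; see {\cite[Chapter 15]{JKO}}, \cite{ZP11,RS}]\label{hom}
As $\e\to0$, we have $u_\e\rightharpoonup u$ in $W^{1,p_1}_0(\Omega)$ and $E_\e(u_\e)\to E_0(u)$.
\end{theorem}

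\subsubsection{Statement of the Corrector Theorem}

On each cell $Y^i_\e=\e(i+Y)$, $i\in\mathbb Z^n$, that is contained in $\Omega$, let $M_\e g$ be the mean value of $g$. On the other cells put $M_\e g=0$. We use the same approximation as \cite{DD,JL}, namely
\[
P_\e(x)=P\big(x/\e,M_\e(\nabla u)(x)\big).
\]
For the rate we assume one of the following two conditions.
\begin{itemize}
\item[(H1)] $\Omega$ is convex.
\item[(H2)] $\partial\Omega$ is $C^\infty$, $p_1\ge2$, and $\hat F(\xi)\ge c_0|\xi|^{p_2/2}$ for $|\xi|\ge1$, with $c_0>0$.
\end{itemize}

\begin{theorem}[Corrector Theorem]\label{main}
Assume \textup{(H1)} or \textup{(H2)}, and let $f\in L^\infty(\Omega)\cap BV(\Omega)$. Then
\begin{equation}\label{rate}
\int_\Omega D(\nabla u_\e,P_\e)\,dx\le C\e^\alpha,\qquad
\alpha=\min\Big\{1,\ \frac s2+\frac st,\ \frac{t'}2+\frac{t'}{s'}\Big\}>\frac12 .
\end{equation}
We have $\alpha=1$ exactly when $1/p_1-1/p_2\le1/2$. In particular, for all $2\le p_1\le p_2$,
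\begin{equation}\label{rate2}
\int_\Omega|\nabla u_\e-P_\e|^{p(x/\e)}\,dx\le C\e .
\end{equation}
The constant depends only on $n$, $\Omega$, the constants in \eqref{bounds}, the norms of $f$ in $L^\infty$ and $BV$, and, under \textup{(H2)}, on $c_0$.
\end{theorem}

\begin{remark}
The growth condition in (H2) holds for every microstructure if $p_2\le2p_1$, by Lemma~\ref{Fhat}. It also holds for the dispersions of \cite{JL}, whatever the ratio $p_2/p_1$. There the phase with exponent $p_2$ contains a neighborhood of $\partial Y$, and Jensen's inequality along segments parallel to the axes gives $\hat F(\xi)\ge c|\xi|^{p_2}$.

For layers normal to $e_1$, placing the whole slope in the phase with exponent $p_1$ gives $\hat F(\tau e_1)\le C|\tau|^{p_1}$. So when $p_1<p_2$, the lower bound of order $|\xi|^{p_2}$ stated for layers in \cite[Theorem 4.1]{JL} does not hold. None of the results below uses it.
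\end{remark}

The rate $\e$ is optimal for every medium. Part (b) below shows that this is not an artifact of setting $M_\e=0$ near the boundary.

\begin{theorem}\label{sharp}
Let $\Omega=\{|x_1|+\dots+|x_n|<1\}$, $f=1$, and $\e=1/(m+\frac12)$ with $m$ a large integer. Let $\Xi_\e:\R^n\to\R^n$ be constant on each cell $Y_\e^i$ and bounded uniformly in $\e$. Assume one of the following.
\begin{itemize}
\item[(a)] $\Xi_\e=0$ on the cells that meet $\partial\Omega$, as is the case for $\Xi_\e=M_\e(\nabla u)$.
\item[(b)] The medium consists of four layers of equal width normal to $e_1$, in which $(\sigma,p)$ equals, in order, $(\sigma_1,p_1)$, $(\sigma_2,p_1)$, $(\sigma_1,p_2)$, $(\sigma_2,p_2)$, with $\sigma_1<\sigma_2$.
\end{itemize}
Then
\[
\int_\Omega\min\big\{D(\nabla u_\e,P(x/\e,\Xi_\e)),\ |\nabla u_\e-P(x/\e,\Xi_\e)|^p\big\}\,dx\ge c\e .
\]
\end{theorem}

If no rate is required, the hypotheses on $\Omega$ and $f$ can be dropped. The next statement removes the restrictions on the microgeometry and the exponents from \cite[Theorem 2.6]{JL}. It is close in spirit to \cite{ZP19}, and we include it as a by-product.

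\begin{theorem}\label{qual}
For every bounded Lipschitz domain $\Omega$ and every $f\in W^{-1,p_1'}(\Omega)$,
\[
\lim_{\e\to0}\int_\Omega\big(D(\nabla u_\e,P_\e)+|\nabla u_\e-P_\e|^p\big)\,dx=0 .
\]
\end{theorem}

\subsubsection{Two-Sided Bounds on Field Fluctuations}

In \cite{JL} the correctors are used to bound the local field intensity from below as $\e\to0$. Theorem~\ref{main} gives two-sided bounds at fixed $\e$.

\begin{corollary}\label{fluct}
Let $\psi(y,\xi)$ be measurable and periodic in $y$, with $\psi(y,0)=0$ and $|\psi(y,\xi_1)-\psi(y,\xi_2)|^2\le D(y;\xi_1,\xi_2)$. Under the hypotheses of Theorem~\ref{main},
\[
\Big|\,\|\psi(x/\e,\nabla u_\e)\|_{L^2(\Omega)}-\|\psi(y,P(y,\nabla u(x)))\|_{L^2(\Omega\times Y)}\Big|\le C\e^{\alpha/2}.
\]
\end{corollary}

For example, $\psi$ may be a small multiple of $\chi(y)(|\xi|^{p(y)/2}-\kappa)_+$, where $\chi$ is the indicator function of a phase and $\kappa\ge0$. This measures the excursions of the field above a threshold in that phase.

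\section{Properties of the Homogenized Operator}

\subsection{Pointwise Inequalities}

Let $V(\xi)=|\xi|^{(p-2)/2}\xi$. We use the standard relations (see \cite{DE})
\begin{equation}\label{equiv}
\begin{aligned}
D(\xi_1,\xi_2)&\simeq(A(\xi_1)-A(\xi_2))\cdot(\xi_1-\xi_2)\simeq|V(\xi_1)-V(\xi_2)|^2\\
&\simeq F(\xi_1)-F(\xi_2)-A(\xi_2)\cdot(\xi_1-\xi_2),\\
|A(\xi_1)-A(\xi_2)|&\simeq(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2| .
\end{aligned}
\end{equation}
The expression in $V$ gives
\begin{equation}\label{tri}
D(\xi_1,\xi_2)\le C\big(D(\xi_1,\xi_3)+D(\xi_3,\xi_2)\big),\qquad |\xi_1|^p\le C\big(|\xi_2|^p+D(\xi_1,\xi_2)\big).
\end{equation}
The expression in $F$ is convex in $\xi_1$. Hence, for any probability measure $\pi$,
\begin{equation}\label{jensen}
D\Big(\int\zeta\,d\pi(\zeta),\xi\Big)\le C\int D(\zeta,\xi)\,d\pi(\zeta).
\end{equation}

Next let $\phi(\tau)=(|\xi|+\tau)^{p-2}\tau$. This function is increasing and doubling, and $\phi(\kappa\tau)\le\kappa^{s-1}\phi(\tau)$ for $0\le\kappa\le1$. Moreover $|A(\xi+h)-A(\xi)|\simeq\phi(|h|)$ and $D(\xi+h,\xi)\simeq\phi(|h|)|h|$. It follows that
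\begin{gather}
D(\xi+h_1+h_2,\xi)\le C\big(D(\xi+h_1,\xi)+D(\xi+h_2,\xi)\big),\label{sum}\\
|A(\xi_1)-A(\xi)|\,|\xi_2-\xi|\le\eta D(\xi_2,\xi)+C_\eta D(\xi_1,\xi)\qquad(\eta>0).\label{young}
\end{gather}
For \eqref{young}, distinguish whether or not $|\xi_1-\xi|\le\kappa|\xi_2-\xi|$, with $\kappa$ small.

Finally, if $\Lambda\ge|\xi_1|+|\xi_2|$ and $D=D(\xi_1,\xi_2)$, then
\begin{gather}
|\xi_1-\xi_2|\le D^{1/t}\Lambda^{1-p/t},\qquad |A(\xi_1)-A(\xi_2)|\le CD^{1/s'}\Lambda^{(p-s)/s},\label{int1}\\
D\le\Lambda^{p-s}|\xi_1-\xi_2|^s,\qquad |\xi_1-\xi_2|^p\le D^{s/2}\Lambda^{p(1-s/2)} .\label{int2}
\end{gather}
All powers of $\Lambda$ here are nonnegative, so it suffices to take $\Lambda=|\xi_1|+|\xi_2|$. Then $|\xi_1-\xi_2|=\tau\Lambda$ and $D=\tau^2\Lambda^p$ with $\tau\le1$, and the inequalities are immediate.

\subsection{The Cell Problem}

The Euler equation for $v_\xi$ is $\int_YJ_\xi\cdot\nabla\phi\,dy=0$, for all periodic $\phi$ with $\int_Y|\nabla\phi|^p<\infty$. Summing integer translates, we obtain
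\begin{equation}\label{divfree}
\int_{\R^n}J_\xi\cdot\nabla\phi\,dy=0
\end{equation}
for all compactly supported $\phi\in W^{1,1}(\R^n)$ with $\int|\nabla\phi|^p<\infty$. Define
\[
d(\xi_1,\xi_2)=(b(\xi_1)-b(\xi_2))\cdot(\xi_1-\xi_2),\qquad \omega_\xi=(1+|P_\xi|)^{p-s}.
\]
By the Euler equation and \eqref{equiv},
\begin{equation}\label{d}
d(\xi_1,\xi_2)\simeq\int_YD(P_{\xi_1},P_{\xi_2})\,dy\simeq\hat F(\xi_1)-\hat F(\xi_2)-b(\xi_2)\cdot(\xi_1-\xi_2).
\end{equation}
Since $\hat F$ is convex, $d$ inherits \eqref{jensen} and the first inequality in \eqref{tri}.

\begin{lemma}\label{cell}
For $|\xi|,|\xi_1|,|\xi_2|\le L$, with constants depending on $L$,
\begin{gather}
\int_Y|P_\xi|^p\,dy+\|v_\xi\|_{L^\infty}\le C,\label{bdd}\\
|\xi_1-\xi_2|^s+\int_Y\omega_\xi|P_{\xi_1}-P_{\xi_2}|^s\,dy\le Cd(\xi_1,\xi_2)^{s/t},\label{Pcont}\\
|b(\xi_1)-b(\xi_2)|\le Cd(\xi_1,\xi_2)^{1/s'},\qquad d(\xi_1,\xi_2)\le C|\xi_1-\xi_2| .\label{bcont}
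\end{gather}
\end{lemma}

\begin{proof}
Comparison with $v=0$ bounds $\int_Y|P_\xi|^p$. To bound $v_\xi$ we use Stampacchia's truncation. Let $Y_k=\{y\in Y:v_\xi>k\}$. Testing with $(v_\xi-k)_+$ gives $\int_{Y_k}J_\xi\cdot P_\xi=\int_{Y_k}J_\xi\cdot\xi$. By Young's inequality $\int_{Y_k}|P_\xi|^p\le C|Y_k|$, and so $\int_{Y_k}|\nabla v_\xi|\le C|Y_k|$.

Let $k_0$ be a median of $v_\xi$, so that $|k_0|\le C$. For $k\ge k_0$ the Sobolev--Poincar\'e inequality shows that $g(k)=\int_Y(v_\xi-k)_+$ satisfies
\[
g\le C|Y_k|^{1+1/n}=C(-g')^{1+1/n}.
\]
Hence $g$ vanishes for $k\ge k_0+C$. Since $v_{-\xi}=-v_\xi$, this proves \eqref{bdd}.

Now apply \eqref{int1} with $\Lambda=1+|P_\xi|+|P_{\xi_1}|+|P_{\xi_2}|$. The first inequality gives
\[
\omega_\xi|P_{\xi_1}-P_{\xi_2}|^s\le D(P_{\xi_1},P_{\xi_2})^{s/t}\Lambda^{p(1-s/t)} .
\]
H\"older's inequality and $\int_YP_{\xi_i}=\xi_i$ yield \eqref{Pcont}. The second inequality in \eqref{int1} yields the first part of \eqref{bcont} in the same way. The last part holds because $b$ is locally bounded.
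\end{proof}

In particular $\xi\mapsto v_\xi$ is continuous with values in $W^{1,s}(Y)$. We fix jointly measurable representatives of $v$, $P$ and $J$.

\begin{lemma}\label{Fhat}
The function $\hat F$ is even, strictly convex and $C^1$, with $\nabla\hat F=b$ and $\hat F(\xi)\ge c|\xi|^{p_1}$ for $|\xi|\ge1$. The function $\hat F^{1/s}$ is convex. If $p_1\ge2$, then for $|h|\le1$,
\begin{equation}\label{hess}
\hat F(\xi+h)-\hat F(\xi)-b(\xi)\cdot h\le C(1+\hat F(\xi))^{1-2/p_2}|h|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Evenness is clear. Differentiability and strict convexity follow from \eqref{d} and Lemma~\ref{cell}. For $|\xi|\ge1$, the integral of $|P_\xi|$ over $\{|P_\xi|\ge|\xi|/2\}$ is at least $|\xi|/2$. On this set $|P_\xi|^p\ge c|P_\xi|^{p_1}$, which gives the lower bound.

Since $p\ge s$, the function $F(y,\cdot)^{1/s}$ is convex. By Minkowski's inequality, $(\int_YF(y,\xi+\nabla v))^{1/s}$ is jointly convex in $(\xi,v)$. Its minimum over $v$ is therefore convex in $\xi$.

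For \eqref{hess}, use $v_\xi$ as a competitor for $\xi+h$. The left side is then at most $C|h|^2\int_Y(1+|P_\xi|)^{p-2}$. Since $p-2\le p(1-2/p_2)$, Jensen's inequality concludes the proof.
\end{proof}

\section{Regularity of the Homogenized Solution}

Put $\delta(x)=\dist(x,\R^n\setminus\Omega)$ and extend $u$ by zero outside $\Omega$.

\begin{theorem}\label{reg}
Under the hypotheses of Theorem~\ref{main}, $u$ is Lipschitz on $\R^n$ with a constant $L$, it satisfies $-\dv b(\nabla u)=f$ in $\Omega$, and
\begin{equation}\label{H2}
\int_{\{\delta>|h|\}}d\big(\nabla u(x+h),\nabla u(x)\big)\,dx\le C|h|^2\qquad(h\in\R^n).
\end{equation}
The constants $L$ and $C$ depend only on the quantities listed in Theorem~\ref{main}.
\end{theorem}

The gradient bound is a variant of the doubling method of Ishii and Lions \cite{IL}. The boundary computation in Step~4 goes back to the Laplacian on convex domains \cite{Gr}. Related global estimates, under ellipticity conditions that are not known for $\hat F$, appear in \cite{BB,ACCFM}.

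\begin{proof}
\step{1} \emph{Approximation.}
Let $\rho\ge0$ be a smooth even function supported in the unit ball, with integral one. Put
\[
F_k(\xi)=\int\rho(z)\hat F(\xi-z/k)\,dz+\frac{|\xi|^2}{k},\qquad b_k=\nabla F_k,\qquad a_k=\nabla^2F_k .
\]
Then $F_k$ is smooth, positive and even, $F_k\ge\hat F$, and $a_k$ is positive definite. By Lemma~\ref{Fhat} and Minkowski's inequality, $F_k^{1/s}$ is convex. This says that
\begin{equation}\label{ell}
a_k\ge\frac1{s'}\,\frac{b_k\otimes b_k}{F_k}.
\end{equation}
For large $k$ and $|\xi|\ge1$ we have $b_k(\xi)\cdot\xi\ge F_k(\xi)-F_k(0)\ge F_k(\xi)/2$. Hence
\begin{equation}\label{rad}
a_k(\xi)\xi\cdot\xi\ge cF_k(\xi)\ge c|\xi|^{p_1}\qquad(|\xi|\ge1).
\end{equation}
Under (H2), \eqref{hess} and Jensen's inequality give $|a_k|\le C(1+F_k)^{1-2/p_2}$. In that case $a_k$ is locally bounded uniformly in $k$, and
\begin{equation}\label{ratio}
|\xi|\,|a_k(\xi)|\le CF_k(\xi)\le Ca_k(\xi)\xi\cdot\xi\qquad(|\xi|\ge1).
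\end{equation}

Under (H1), let $\Omega_k$ be smooth convex domains increasing to $\Omega$. Under (H2), let $\Omega_k=\Omega$. Let $f_k$ be mollifications of $f$ extended by zero, so that $|f_k|\le\|f\|_\infty$ and $\|\nabla f_k\|_{L^1}\le C$. Consider
\begin{equation}\label{uk}
-a_k(\nabla u_k):\nabla^2u_k=f_k\ \text{ in }\Omega_k,\qquad u_k=0\ \text{ on }\partial\Omega_k .
\end{equation}
Steps 2 and 3 bound the $C^1$ norm of any solution in $C^2(\overline{\Omega}_k)$. They apply unchanged if $f_k$ is multiplied by a number in $[0,1]$. By the Leray--Schauder existence theorem \cite[Theorem 13.8]{GT}, such a bound implies that \eqref{uk} has a classical solution. By Schauder theory it is smooth up to the boundary.

\step{2} \emph{Boundary estimate.}
Let $\varrho$ be smooth with $|\nabla\varrho|=1$, and let $\psi'>0$. At an interior maximum of $\pm u_k-\psi(\varrho)$ we have, with $\xi=\psi'\nabla\varrho$,
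\begin{equation}\label{touch}
-\|f\|_\infty\le\frac{\psi''}{(\psi')^2}\,a_k(\xi)\xi\cdot\xi+\psi'\,a_k(\xi):\nabla^2\varrho .
\end{equation}
First let $\varrho$ be the distance to a supporting hyperplane of the convex hull of $\Omega_k$, and let $\psi(r)=L_0(1-e^{-r})$. If $L_0$ is large, \eqref{rad} bounds the right side of \eqref{touch} by $-c(\psi')^{p_1-1}<-\|f\|_\infty$. So there is no interior maximum, and $|u_k|\le L_0\min\{1,\varrho\}$.

Under (H2), let $\varrho$ next be the distance to an exterior ball of fixed radius that touches $\partial\Omega$ at $x_0$. On $\{\varrho<N^{-1/2}\}$ use $\psi(r)=\kappa^{-1}\log(1+Nr)$, for which $\psi''=-\kappa(\psi')^2$ and $\psi'\ge\sqrt N/(2\kappa)$. By \eqref{ratio}, the right side of \eqref{touch} is at most $(C-\kappa)a_k(\xi)\xi\cdot\xi$. Take $\kappa=C+1$. Then take $N$ so large that \eqref{touch} is impossible and $\psi(N^{-1/2})\ge L_0$. It follows that $|u_k|\le\psi(\varrho)$ on this set.

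In both cases we obtain
\begin{equation}\label{bdry}
|u_k(x)|\le L_0,\qquad |u_k(x)|\le L_1|x-x_0|\qquad(x\in\Omega_k,\ x_0\in\partial\Omega_k).
\end{equation}

\step{3} \emph{Gradient estimate.}
Let $F_k^*$ be the convex conjugate of $F_k$, and let $M=\sup_k\max_{|\xi|\le L_1}F_k$. Put $\gamma(\tau)=\Lambda(1-e^{-\kappa\tau})$, where now $\kappa=1+s'\|f\|_\infty$. Choose $\Lambda$ so large that $\gamma'\ge M$ on $[0,1]$ and $\gamma(1)\ge2L_0+M$. We claim that
\[
\Phi(x,\tilde x,\tau)=u_k(x)-u_k(\tilde x)-\tau F_k^*\Big(\frac{x-\tilde x}\tau\Big)-\gamma(\tau)\le0
\]
on $\overline\Omega_k\times\overline\Omega_k\times(0,1]$.

For every $R\ge0$ we have $\tau F_k^*(z/\tau)\ge R|z|-\tau\max_{|\xi|\le R}F_k$. Taking $R$ equal to the Lipschitz constant of $u_k$ gives $\Phi\le C_k\tau$, so a positive supremum would be attained. Taking $R=L_1$ and using \eqref{bdry} gives $\Phi\le0$ if $x$ or $\tilde x$ lies on the boundary. Taking $R=0$ gives $\Phi\le0$ if $\tau=1$. A positive maximum must therefore be interior.

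At such a point put $\beta=(x-\tilde x)/\tau$. The first-order conditions are
\[
\nabla u_k(x)=\nabla u_k(\tilde x)=:\xi,\qquad b_k(\xi)=\beta,\qquad F_k(\xi)=\gamma'(\tau).
\]
Let $X=\nabla^2u_k(x)-\nabla^2u_k(\tilde x)$. Variations in the directions $(\zeta,\zeta,0)$ give $X\le0$. In the direction $(\beta,-\beta,2)$ the term containing $F_k^*$ is affine, and so $X\beta\cdot\beta\le4\gamma''(\tau)=-4\kappa F_k(\xi)$. By \eqref{uk} and \eqref{ell},
\[
f_k(\tilde x)-f_k(x)=a_k(\xi):X\le\frac{X\beta\cdot\beta}{s'F_k(\xi)}\le-\frac{4\kappa}{s'}<-2\|f\|_\infty .
\]
This contradiction proves the claim.

Now take $x=\tilde x+\tau\beta$ with $\beta$ arbitrary, and let $\tau\to0$. We get $\nabla u_k\cdot\beta-F_k^*(\beta)\le\Lambda\kappa$. Thus $F_k(\nabla u_k)\le\Lambda\kappa$, and $|\nabla u_k|\le L$.

\step{4} \emph{Second derivatives.}
Let $B_k=b_k(\nabla u_k)$. On $\partial\Omega_k$, let $\nu$ be the outer normal and let $\nabla_T$ and $\dv_T$ be the tangential operators. Put $\mathrm{II}=\nabla_T\nu$, and write $\nabla u_k=q\nu$. We have $\dv\partial_jB_k=-\partial_jf_k$ in $\Omega_k$, and $\partial_\nu B_k\cdot\nu=-f_k-\dv_TB_k$ on the boundary. Integration by parts gives
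\begin{align*}
I_k&:=\sum_j\int_{\Omega_k}a_k(\nabla u_k)\nabla\partial_ju_k\cdot\nabla\partial_ju_k\\
&=\int_{\Omega_k}\nabla f_k\cdot\nabla u_k-\int_{\partial\Omega_k}qf_k-\int_{\partial\Omega_k}q\dv_TB_k .
\end{align*}
The first two terms are bounded uniformly in $k$. For the third, consider the boundary field
\[
W=qb_k(q\nu)-\int_0^qb_k(\tau\nu)\,d\tau=\int_0^q\tau a_k(\tau\nu)\nu\,d\tau .
\]
Differentiating the first expression gives $\dv_TW=q\dv_TB_k-\int_0^q\tau a_k(\tau\nu):\mathrm{II}\,d\tau$. Since $\int_{\partial\Omega_k}\dv_TW=\int_{\partial\Omega_k}(\operatorname{tr}\mathrm{II})\,W\cdot\nu$, we find
\[
\int_{\partial\Omega_k}q\dv_TB_k=\int_{\partial\Omega_k}\int_0^q\tau\big[(\operatorname{tr}\mathrm{II})\,a_k(\tau\nu)\nu\cdot\nu+a_k(\tau\nu):\mathrm{II}\big]\,d\tau .
\]
Under (H1) this is nonnegative, because $\mathrm{II}\ge0$. Under (H2) it is bounded. Hence $I_k\le C$.

\step{5} \emph{Passage to the limit.}
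Put
\[
d_k(\xi_1,\xi_2)=\int\rho(z)\,d(\xi_1-z/k,\xi_2-z/k)\,dz\le(b_k(\xi_1)-b_k(\xi_2))\cdot(\xi_1-\xi_2).
\]
By \eqref{equiv} and \eqref{d}, $d_k^{1/2}$ is comparable to the distance in $L^2(\rho\,dz\,dy)$ between the functions $V(P(y,\xi_i-z/k))$, $i=1,2$. Apply the triangle inequality for this distance along finer and finer subdivisions of the segment $[x,x+h]$. This bounds $d_k(\nabla u_k(x+h),\nabla u_k(x))$ by $C|h|^2$ times the mean, over the segment, of the integrand of $I_k$. Therefore
\begin{equation}\label{dk}
\int_{\{\dist(x,\R^n\setminus\Omega_k)>|h|\}}d_k\big(\nabla u_k(x+h),\nabla u_k(x)\big)\,dx\le C|h|^2 .
\end{equation}

By \eqref{Pcont}, $|\xi_1-\xi_2|^t\le Cd_k(\xi_1,\xi_2)$ on bounded sets. So $\nabla u_k$ is precompact in $L^t_{loc}(\Omega)$. Extend $u_k$ by zero. A subsequence converges uniformly to an $L$-Lipschitz function $u^*$ that vanishes outside $\Omega$, and the gradients converge almost everywhere.

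Thus $-\dv b(\nabla u^*)=f$. Since $b(\nabla u^*)$ is bounded, this equation may be tested with any function in $W_0^{1,1}(\Omega)$. By convexity $u^*$ minimizes $E_0$, so $u^*=u$. Fatou's lemma applied to \eqref{dk} gives \eqref{H2}.
\end{proof}

\section{Lemmas and Estimates for the Correctors}

In this section constants may depend on $L$ and $\Omega$. For a cube $Q$, we write $2Q$ for the concentric cube of twice the side, and $h_Q$ for the mean of $h$ over $Q$.

\subsection{A Weighted Poincar\'e Inequality}

\begin{lemma}\label{poincare}
Let $Q$ be a translate of $Y$ and let $|\xi|\le L$. If $h\in W^{1,1}(2Q)$ and $\int_{2Q}|\nabla h|^p<\infty$, then
\begin{equation}\label{wp}
\int_Q\omega_\xi|h-h_{2Q}|^s\,dy\le C\int_{2Q}\omega_\xi|\nabla h|^s\,dy .
\end{equation}
In particular, for $|\xi_1|,|\xi_2|\le L$,
\begin{equation}\label{vcont}
\int_Y\omega_\xi|v_{\xi_1}-v_{\xi_2}|^s\,dy\le Cd(\xi_1,\xi_2)^{s/t}.
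\end{equation}
\end{lemma}

\begin{proof}
Let $g=\min\{|h-h_{2Q}|,T\}$ with $T>0$. Let $\zeta\in C_c^\infty(2Q)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $Q$, and put $m=p_2$. Since $v_\xi$ is bounded, we may take $\phi=v_\xi\zeta^mg^s$ in \eqref{divfree}. As $\nabla v_\xi=P_\xi-\xi$, this gives
\[
\int|P_\xi|^p\zeta^mg^s\le C\int|P_\xi|^{p-1}\big(\zeta^{m-1}g^s+\zeta^mg^{s-1}|\nabla g|\big).
\]
By Young's inequality,
\begin{align*}
|P_\xi|^{p-1}\zeta^{m-1}&\le\eta|P_\xi|^p\zeta^m+C_\eta,\\
|P_\xi|^{p-1}g^{s-1}|\nabla g|&\le\eta|P_\xi|^pg^s+C_\eta|P_\xi|^{p-s}|\nabla g|^s .
\end{align*}
Absorb the terms containing $\eta$ and let $T\to\infty$. Since $1\le\omega_\xi\le C(1+|P_\xi|^p)$, the ordinary Poincar\'e inequality on $2Q$ now gives \eqref{wp}.

The function $v_{\xi_1}-v_{\xi_2}$ has mean zero on $2Y$. So \eqref{vcont} follows from \eqref{wp} and \eqref{Pcont}.
\end{proof}

\subsection{Averaging on Two Scales}

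Let $\varphi$ be an $L$-Lipschitz function on $\R^n$ that vanishes outside $\Omega$, and write $\xi(x)=\nabla\varphi(x)$. On the set $\{\delta>\e\}$ define
\[
\ell=\tfrac14\sqrt{\e\delta},\qquad\lambda=\sqrt{\e/\delta},\qquad
\mu(x)=\fint_{|z-x|<\ell(x)}d(\xi(z),\xi(x))\,dz .
\]
Then $\ell\le\delta/4$, $|\nabla\ell|+\e/\ell\le5\lambda\le5$, and $\mu\le C$. Put $\lambda=\mu=0$ elsewhere. All errors will be bounded by
\begin{align*}
\Rem(\varphi)=\e&+\sup_{|h|\le2\sqrt n\,\e}\int_{\R^n}d(\xi(x+h),\xi(x))\,dx\\
&+\int_\Omega\big(\mu+\lambda^s\mu^{s/t}+\lambda^{t'}\mu^{t'/s'}\big)\,dx .
\end{align*}
We write $\Gamma_\e=\{x\in\R^n:\dist(x,\partial\Omega)<C_0\e\}$, where $C_0$ is a large constant depending on $\Omega$. Note that $|\Gamma_\e|\le C\e$.

\begin{lemma}\label{rem}
Under the hypotheses of Theorem~\ref{main}, $\Rem(u)\le C\e^\alpha$. For any bounded Lipschitz domain and any $\varphi\in C_c^\infty(\Omega)$, we have $\Rem(\varphi)\to0$.
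\end{lemma}

\begin{proof}
Let $\varphi=u$. By \eqref{H2}, the supremum is at most $C(\e^2+|\Gamma_\e|)\le C\e$. Consider the layers $\Omega^r=\{r<\delta\le2r\}$, where $r=2^j\e\le\operatorname{diam}\Omega$ and $j\ge0$. We have $|\Omega^r|\le Cr$. On $\Omega^r$ the length $\ell$ is comparable to $\sqrt{\e r}$ and smaller than $r$. So \eqref{H2} gives $\int_{\Omega^r}\mu\le C\e r$, and summing gives $\int_\Omega\mu\le C\e$.

For $0<\beta\le2$ and $0<\gamma\le1$, H\"older's inequality gives
\[
\int_{\Omega^r}\lambda^\beta\mu^\gamma\le C(\e/r)^{\beta/2}r^{1-\gamma}(\e r)^\gamma=C\e^{\beta/2+\gamma}r^{1-\beta/2}.
\]
If $\beta<2$, the sum over the layers is at most $C\e^{\beta/2+\gamma}$. If $\beta=2$, it is at most $C\e^{1+\gamma}(1+|\log\e|)\le C\e$. Take $(\beta,\gamma)=(s,s/t)$ and $(\beta,\gamma)=(t',t'/s')$ to obtain the first assertion.

For smooth $\varphi$, \eqref{bcont} bounds the supremum by $C\e$ and $\mu$ by $C\sqrt\e$.
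\end{proof}

We use two averages. The first acts on the scale $\ell$. With $\rho$ as in Section~4, put
\[
Sg(x)=\int\rho(z)g(x+\ell(x)z)\,dz=\int K(x,z)g(z)\,dz\qquad(\delta(x)>\e).
\]
The kernel is supported in $|z-x|\le\ell(x)$ and satisfies
\[
0\le K\le C\ell^{-n},\qquad|\nabla_xK|\le C\ell^{-n-1},\qquad\int\nabla_xK\,dz=0 .
\]
We write $Sv(x,y)=\int K(x,z)v(y,\xi(z))\,dz$, and define $SP(x,y)$, $SJ(x,y)$ and $Sb(x)$ in the same way.

The second is the Steklov average in the slow variable, as in \cite{ZP16}. Let $Q_x=x+\e(-\frac12,\frac12)^n$. For $\Phi(x,y)$ periodic in $y$, put
\[
\Phi^\e(x)=\fint_{Q_x}\Phi(x',x/\e)\,dx' .
\]
By Fubini's theorem,
\begin{equation}\label{fold}
\int_{\R^n}\Phi^\e g\,dx=\int_{\R^n}\fint_{Q_{x'}}\Phi(x',x/\e)g(x)\,dx\,dx',\qquad
\int_{\R^n}\Phi^\e\,dx=\int_{\R^n}\int_Y\Phi\,dy\,dx .
\end{equation}

Let $\theta=\min\{1,(\delta/(n\e)-1)_+\}$. This cutoff vanishes where $\delta\le n\e$ and equals one where $\delta\ge2n\e$. Our test function is
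\begin{equation}\label{w}
w=\big(\theta(S\varphi+\e Sv)\big)^\e .
\end{equation}

\begin{lemma}\label{test}
We have $w\in X_\e$, $|w-\varphi|\le C\sqrt\e$, and $\fint_{2Q_{x'}}|\nabla w|^p\le C$ for all $x'$. Moreover,
\begin{gather}
\int_{\R^n}\fint_{Q_{x'}}D\big(\nabla w(x),P(x/\e,\xi(x'))\big)\,dx\,dx'\le C\Rem(\varphi),\label{t1}\\
\int_\Omega D\big(\nabla w,P(x/\e,M_\e\xi)\big)\,dx+\int_\Omega d(\xi,M_\e\xi)\,dx\le C\Rem(\varphi).\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
The function $w$ has compact support in $\Omega$, and the bound on $w-\varphi$ follows from \eqref{bdd}. Differentiating under the integral sign gives $\nabla w=Z^\e$, where
\[
Z=\theta SP+r,\qquad r=\theta\big(\nabla S\varphi-S\xi+\e\nabla_xSv\big)+(S\varphi+\e Sv)\nabla\theta .
\]
By \eqref{bdd} and $|\varphi|\le L\delta$, we have $|r|\le C$. So $\int_Y|Z(x,y)|^p\,dy\le C$ for every $x$. Jensen's inequality gives the local bound on $\nabla w$.

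Let $P^0(x,y)=P(y,\xi(x))$, and suppose that $\delta(x)>2n\e$. Since $\rho$ is even,
\[
\nabla S\varphi-S\xi=\nabla\ell\int\rho(z)\,z\cdot\big(\xi(x+\ell z)-\xi(x)\big)\,dz .
\]
Using also $\int\nabla_xK\,dz=0$, we get
\[
|r(x,y)|\le C\lambda\fint_{|z-x|<\ell}\big(|\xi(z)-\xi(x)|+|v(y,\xi(z))-v(y,\xi(x))|\big)\,dz .
\]
As $r$ is bounded, \eqref{int2} gives $D(P^0+r,P^0)\le C\omega_{\xi(x)}|r|^s$. By \eqref{Pcont} and \eqref{vcont}, its integral over $Y$ is at most $C\lambda^s\mu^{s/t}$. By \eqref{jensen} and \eqref{d}, $\int_YD(SP,P^0)\,dy\le C\mu$.

For the remaining $x\in\Omega$ we have $\int_YD(Z,P^0)\,dy\le C$, and outside $\Omega$ both $Z$ and $P^0$ vanish. So \eqref{sum} yields
\begin{equation}\label{Z}
\int_{\R^n}\int_YD(Z,P^0)\,dy\,dx\le C\Rem(\varphi).
\end{equation}

By \eqref{jensen} and \eqref{tri}, the integrand in \eqref{t1} is at most
\[
C\fint_{Q_x}\Big[D\big(Z(x'',\tfrac x\e),P^0(x'',\tfrac x\e)\big)+D\big(P^0(x'',\tfrac x\e),P^0(x',\tfrac x\e)\big)\Big]\,dx'' .
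\]
The first term is controlled by \eqref{fold} and \eqref{Z}. In the second, $x''\in2Q_{x'}$. Integrating first in $x$ bounds its contribution by $C\int\fint_{2Q_{x'}}d(\xi(x''),\xi(x'))\,dx''dx'\le C\Rem(\varphi)$. This proves \eqref{t1}.

Let $\xi^i$ be the value of $M_\e\xi$ on $Y_\e^i$. If $Y_\e^i\subset\Omega$, Jensen's inequality for $d$ gives $d(\xi(x'),\xi^i)\le C\fint_{Y^i_\e}d(\xi(x'),\xi(z))\,dz$. The other cells that meet $\Omega$ have total measure at most $C\e$. Summing over all cells that meet $\Omega$, we obtain
\begin{equation}\label{cells}
\sum_i\int_{2Y_\e^i}d(\xi(x'),\xi^i)\,dx'\le C\Rem(\varphi).
\end{equation}
This bounds the second term in \eqref{t2}. For the first term, insert $P(x/\e,\xi(x'))$ by means of \eqref{tri} and average over $x'\in Q_x$. If $x\in Y_\e^i$ then $Q_x\subset2Y_\e^i$, so the two resulting integrals are bounded by \eqref{t1} and \eqref{cells}.
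\end{proof}

The averaged flux $Sb$ does not satisfy the homogenized equation. We correct it with the Piola transform, as is done for commuting smoothing operators in \cite{CW}.

\begin{lemma}\label{piola}
Let $\varphi=u$, under the hypotheses of Theorem~\ref{main}. There is a vector field $H$ on $\{\delta>\e\}$ such that
\[
-\dv(Sb+H)=f,\qquad|H|\le C,\qquad\int_{\{\delta>\e\}}|H|^{t'}\,dx\le C\Rem(u).
\]
\end{lemma}

\begin{proof}
Let $B=b(\nabla u)$ and fix $|z|\le1$. The chain rule gives the two identities
\begin{gather*}
\dv\big[(1+z\cdot\nabla\ell)B(x+\ell z)-z\,(\nabla\ell\cdot B(x+\ell z))\big]=-(1+z\cdot\nabla\ell)f(x+\ell z),\\
\dv\big[\ell z\,f(x+\tau\ell z)\big]=\partial_\tau\big[(1+\tau z\cdot\nabla\ell)f(x+\tau\ell z)\big]
\end{gather*}
when $\ell$, $B$ and $f$ are smooth. Integrate both against $\rho(z)\,dz$, integrate the second over $\tau\in(0,1)$, and add. We obtain $\dv(Sb+H_1+H_2)=-f$, where
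\begin{align*}
H_1&=\int\rho(z)\big[(z\cdot\nabla\ell)I-z\otimes\nabla\ell\big]\big(B(x+\ell z)-B(x)\big)\,dz,\\
H_2&=\ell\int_0^1\int\rho(z)\,z\,\big(f(x+\tau\ell z)-f(x)\big)\,dz\,d\tau .
\end{align*}
The terms $B(x)$ and $f(x)$ could be inserted because $\rho$ is even. By mollification, the identity remains true for Lipschitz $\ell$ and bounded $B$ and $f$.

Both fields are bounded, and $|H_1|\le C\lambda\mu^{1/s'}$ by \eqref{bcont}. Since $f\in BV(\Omega)$, on the layers of Lemma~\ref{rem} we have $\int_{\Omega^r}|H_2|\le C\e r$. Hence $\int|H_2|^{t'}\le C\int|H_2|\le C\e$. Take $H=H_1+H_2$.
\end{proof}

\section{Proof of Main Results}

\subsection{Proof of the Corrector Theorem}

Take $\varphi=u$ in \eqref{w}, which is allowed by Theorem~\ref{reg}. Write $\Rem=\Rem(u)$. Let $e=u_\e-w\in X_\e$, extended by zero, and put
\[
\mathcal D=\int_\Omega D(\nabla u_\e,\nabla w)\,dx<\infty,\qquad\Sigma=\theta(SJ-Sb).
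\]
Testing \eqref{Dir} with $e$ and using \eqref{equiv}, we get
\[
c\mathcal D\le\int fe-\int A(\nabla w)\cdot\nabla e=I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=\int\big((\theta SJ)^\e-A(\nabla w)\big)\cdot\nabla e,\qquad I_2=-\int\Sigma^\e\cdot\nabla e,\\
I_3=\int fe-\int(\theta Sb)^\e\cdot\nabla e .
\end{gather*}
We show that $|I_j|\le\eta\mathcal D+C_\eta\Rem$ for $j=1,2,3$ and every $\eta>0$.

\step{1} \emph{A local bound on $\nabla e$.}
Put
\[
\mathcal D(x')=\fint_{2Q_{x'}}D(\nabla u_\e,\nabla w)\,dx,\qquad G(x')=\mathcal D(x')^{1/t}+\mathcal D(x')^{1/s},
\]
so that $\int\mathcal D(x')\,dx'=\mathcal D$. Let $|\zeta|\le L$ and $\Lambda=1+|\nabla u_\e|+|\nabla w|+|P_\zeta(x/\e)|$. By \eqref{tri}, \eqref{bdd} and Lemma~\ref{test}, we have $\fint_{2Q_{x'}}\Lambda^p\le C(1+\mathcal D(x'))$. So \eqref{int1} and H\"older's inequality give
\begin{equation}\label{G}
\Big(\fint_{2Q_{x'}}\omega_\zeta(x/\e)|\nabla e|^s\,dx\Big)^{1/s}\le CG(x').
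\end{equation}
Since $t'\le s'$, Young's inequality shows that for any function $a$ with $0\le a\le C$,
\begin{equation}\label{absorb}
\int aG\,dx'\le\eta\mathcal D+C_\eta\int a^{t'}\,dx' .
\end{equation}

\step{2} \emph{The term $I_1$.}
The value $(\theta SJ)^\e(x)$ is an average of vectors $A(x/\e,\zeta)$. For each $x'\in Q_x$, the value $\zeta=P(x/\e,\xi(z))$ has weight $\theta(x')K(x',z)$, and $\zeta=0$ has weight $1-\theta(x')$.

Apply \eqref{young} inside this average, with base point $\nabla w(x)$. Then use \eqref{tri} to compare both $\zeta$ and $\nabla w(x)$ with $P(x/\e,\xi(x'))$. By \eqref{t1} and \eqref{d},
\[
|I_1|\le\eta\mathcal D+C_\eta\Big(\Rem+\int\theta\mu\,dx'+\int_\Omega(1-\theta)\int_Y|P_{\xi(x')}|^p\,dy\,dx'\Big)\le\eta\mathcal D+C_\eta\Rem .
\]

\step{3} \emph{The term $I_2$.}
Truncating $e$ preserves \eqref{G}, and $\Sigma^\e\cdot\nabla e$ is integrable. So we may assume in this step that $e$ is bounded. We have
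\[
\Sigma^\e(x)=\int k(x,z)\big(J(x/\e,\xi(z))-b(\xi(z))\big)\,dz,\qquad k(x,z)=\fint_{Q_x}\theta(x')K(x',z)\,dx' .
\]
For each $z$, use $k(\cdot,z)e$ as a test function in the rescaled form of \eqref{divfree}. Together with \eqref{fold}, this gives
\begin{equation}\label{I2}
I_2=\int(\dv_x\Sigma)^\e e\,dx=\int\fint_{Q_{x'}}(\dv_x\Sigma)(x',x/\e)\,\big(e(x)-e_{2Q_{x'}}\big)\,dx\,dx' .
\end{equation}
The constant $e_{2Q_{x'}}$ could be subtracted because $\Sigma(x',\cdot)$ has mean zero for every $x'$.

Let $|\xi_1|,|\xi_2|\le L$. By \eqref{int1}, \eqref{bcont} and H\"older's inequality, followed by the rescaled Lemma~\ref{poincare} and \eqref{G},
\begin{equation}\label{key}
\begin{aligned}
&\fint_{Q_{x'}}\big|(J_{\xi_1}-b(\xi_1))-(J_{\xi_2}-b(\xi_2))\big|\,|e-e_{2Q_{x'}}|\,dx\\
&\qquad\le Cd(\xi_1,\xi_2)^{1/s'}\Big(\fint_{Q_{x'}}(\omega_{\xi_1}+\omega_{\xi_2})|e-e_{2Q_{x'}}|^s\,dx\Big)^{1/s}\\
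&\qquad\le C\e\,d(\xi_1,\xi_2)^{1/s'}G(x').
\end{aligned}
\end{equation}

Suppose that $\delta(x')>2n\e$. Since $\int\nabla_xK\,dz=0$, we may apply \eqref{key} with $\xi_1=\xi(z)$ and $\xi_2=\xi(x')$. The inner integral in \eqref{I2} is then at most $C(\e/\ell)\mu^{1/s'}G$. For the remaining $x'\in\Omega$, use $\xi_2=0$ and $\int|\nabla_x(\theta K)|\,dz\le C/\e$ to obtain the bound $CG$. Thus
\[
|I_2|\le C\int\big(\lambda\mu^{1/s'}+\chi_{\Gamma_\e}\big)G\,dx',
\]
and \eqref{absorb} gives the required estimate.

\step{4} \emph{The term $I_3$.}
Let $\bar e(x')=e_{Q_{x'}}$. By \eqref{fold}, $\int(\theta Sb)^\e\cdot\nabla e=\int\theta Sb\cdot\nabla\bar e$. Testing the equation in Lemma~\ref{piola} with $\theta\bar e$ gives
\[
I_3=\int_\Omega f(e-\theta\bar e)+\int\theta H\cdot\nabla\bar e+\int\bar e\,(Sb+H)\cdot\nabla\theta .
\]
By \eqref{G}, we have $|\nabla\bar e|\le CG$ and $\|e-\bar e\|_{L^1}\le C\e\|\nabla e\|_{L^1}\le C\e\int G$. Since $e$ has zero trace, the Poincar\'e inequality near the Lipschitz boundary gives
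\[
\int_{\{0<\delta<2n\e\}}|\bar e|\le\int_{\{\delta<3n\e\}}|e|\le C\e\int_{\{\delta<C\e\}}|\nabla e|\le C\e\int_{\Gamma_\e}G .
\]
The function $G$ vanishes outside $\Omega\cup\Gamma_\e$. Therefore
\[
|I_3|\le C\int\big(\e\chi_\Omega+\chi_{\Gamma_\e}+\theta|H|\big)G\,dx' .
\]
The required estimate follows from \eqref{absorb} and Lemma~\ref{piola}.

\medskip
Taking $\eta$ small, we obtain $\mathcal D\le C\Rem$. Now \eqref{rate} follows from \eqref{tri}, \eqref{t2} and Lemma~\ref{rem}.

Each of the inequalities $s/2+s/t\ge1$ and $t'/2+t'/s'\ge1$ is equivalent to $1/s-1/t\le1/2$, and hence to $1/p_1-1/p_2\le1/2$. Finally, \eqref{rate2} follows from \eqref{int2} with $s=2$. \qed

\subsection{Proof of Corollary~\ref{fluct}}

The field $M_\e\nabla u$ is constant on each cell and vanishes on the cells not contained in $\Omega$. Hence
\[
\|\psi(x/\e,P_\e)\|_{L^2(\Omega)}=\|\psi(y,P(y,M_\e\nabla u))\|_{L^2(\Omega\times Y)} .
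\]
By \eqref{rate}, replacing $P_\e$ by $\nabla u_\e$ on the left costs at most $C\e^{\alpha/2}$. By \eqref{d}, \eqref{t2} and Lemma~\ref{rem}, so does replacing $M_\e\nabla u$ by $\nabla u$ on the right. \qed

\subsection{Proof of the Optimality of the Rate}

We prove Theorem~\ref{sharp}. Write $|x|_1=\sum_j|x_j|$, and let $\mathcal E$ be the integrand in the statement. Testing \eqref{Dir} with $\min\{1,2(1-|x|_1)/\e\}$ gives
\begin{equation}\label{flux}
\int_{\{1-\e/2<|x|_1<1\}}|A(\nabla u_\e)|\,dx\ge c\e .
\end{equation}
On each cell, $|x|_1/\e$ is affine and ranges over an interval with integer endpoints. So every cell that meets the layer in \eqref{flux} is cut by $\partial\Omega$. There are at most $C\e^{1-n}$ cut cells.

Let $T$ be the part of a cut cell that lies in $\Omega$, and let $\xi$ be the value of $\Xi_\e$ there. We claim that for every $\eta>0$,
\begin{equation}\label{cut}
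\int_T|A(\nabla u_\e)|\,dx\le\eta\e^n+C_\eta\int_T\mathcal E\,dx .
\end{equation}
Summing \eqref{cut} over the cut cells and comparing with \eqref{flux}, for small $\eta$, proves the theorem.

In case (a), $P_\xi=0$. In case (b), uniqueness shows that $v_\xi$ depends only on $y_1$. Then $J_\xi\cdot e_1$ is constant, and $P_\xi$ is constant in each layer. By Lemma~\ref{cell} its four values depend continuously on $\xi$. In both cases $P_\xi$ is uniformly bounded, and therefore
\begin{equation}\label{small}
|\nabla u_\e-P_\xi|+|A(\nabla u_\e)-J_\xi|\le\eta+C_\eta\mathcal E .
\end{equation}
This proves \eqref{cut} in case (a).

In case (b), rescale and translate the cell to $Y$. The set $T$ then takes one of finitely many convex shapes. Its face $\Gamma$ on the boundary of the domain has a normal $\nu$ with no zero component. The projection of $\Gamma$ on the $y_1$ axis contains $(0,\frac12)$ or $(\frac12,1)$. So $\Gamma$ crosses two layers with the same exponent and different coefficients. Put
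\[
N(\xi)=\inf_{\kappa\in\R}\int_\Gamma|\xi\cdot y+v_\xi-\kappa| .
\]

Suppose that $N(\xi)=0$. Then $P_\xi$ is parallel to $\nu$ in both of these layers. Its last $n-1$ components are those of $\xi$, so it has the same value in both. Since $J_\xi\cdot e_1$ is constant and $\sigma_1\ne\sigma_2$, that value is zero. Hence $\xi_2=\dots=\xi_n=0$ and $J_\xi\cdot e_1=0$, which forces $\xi=0$.

Thus $N$ is continuous and positive away from the origin. By compactness, $\|J_\xi\|_\infty\le\eta+C_\eta N(\xi)$ for bounded $\xi$. Since $u_\e$ vanishes on $\partial\Omega$, the trace and Poincar\'e inequalities give $N(\xi)\le C\fint_T|\nabla u_\e-P_\xi|\,dx$. Combining these two bounds with \eqref{small} proves \eqref{cut}. \qed

\subsection{Proof of Theorem~\ref{qual}}

Let $\varphi\in C_c^\infty(\Omega)$ and define $w$ by \eqref{w}. By Lemmas~\ref{rem} and~\ref{test}, $w\rightharpoonup\varphi$ in $W_0^{1,p_1}(\Omega)$, and $V(\nabla w)-V(P(x/\e,M_\e\nabla\varphi))\to0$ in $L^2(\Omega)$. Since $F=\sigma|V|^2/p$ and
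\[
\int_\Omega F\big(P(x/\e,M_\e\nabla\varphi)\big)\,dx=\int_\Omega\hat F(M_\e\nabla\varphi)\,dx,
\]
it follows that $E_\e(w)\to E_0(\varphi)$.

The minimality of $u_\e$ and of $u$, together with \eqref{equiv} and \eqref{d}, gives
\begin{align*}
\int_\Omega D(\nabla u_\e,\nabla w)&\le C\big(E_\e(w)-E_\e(u_\e)\big),\\
\int_\Omega d(\nabla u,\nabla\varphi)&\le C\big(E_0(\varphi)-E_0(u)\big).
\end{align*}
By Jensen's inequality for $d$ on each cell, and by \eqref{t2},
\[
\int_\Omega D\big(P_\e,P(x/\e,M_\e\nabla\varphi)\big)\le C\int_\Omega d(\nabla u,M_\e\nabla\varphi)\le C\int_\Omega d(\nabla u,\nabla\varphi)+o(1).
\]
The constants in these three inequalities do not depend on $\varphi$. So \eqref{tri}, \eqref{t2} and Theorem~\ref{hom} yield
\[
\limsup_{\e\to0}\int_\Omega D(\nabla u_\e,P_\e)\,dx\le C\big(E_0(\varphi)-E_0(u)\big).
\]

We now use approximation in energy \cite[Chapter X, Proposition 2.6]{ET}. Since $\hat F$ is convex and finite and $\Omega$ is Lipschitz, there are $\varphi_k\in C_c^\infty(\Omega)$ with $\varphi_k\to u$ in $W^{1,1}(\Omega)$ and $\int\hat F(\nabla\varphi_k)\to\int\hat F(\nabla u)$. This sequence is bounded in $W^{1,p_1}(\Omega)$, so $E_0(\varphi_k)\to E_0(u)$. Hence $\int_\Omega D(\nabla u_\e,P_\e)\to0$.

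Finally, $\int_\Omega|P_\e|^p\le C\int_\Omega\hat F(\nabla u)$, and then $\int_\Omega|\nabla u_\e|^p\le C$ by \eqref{tri}. The second inequality in \eqref{int2} and H\"older's inequality give $\int_\Omega|\nabla u_\e-P_\e|^p\to0$. \qed

\section{Summary}

The corrector $P(x/\e,M_\e\nabla u)$ approximates the field strongly in every periodic power-law composite satisfying \eqref{bounds}. For bounded loads of bounded variation, in convex domains and in the smooth domains allowed by (H2), the error in energy is $O(\e^\alpha)$ with $\alpha>1/2$. In convex domains the constant is uniform over all microgeometries. If $1/p_1-1/p_2\le1/2$, and in particular throughout the range $2\le p_1\le p_2$ of \cite{JL}, then $\alpha=1$ and the rate is optimal.

Two questions remain open. When $1/p_1-1/p_2>1/2$ our exponent $\alpha$ is less than one, and we do not know whether the rate $\e$ still holds. For nonconvex domains that do not satisfy (H2) we prove convergence but no rate.

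\end{document}
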